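\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of positive curvature on the Gromoll--Meyer sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ouyang proved that an explicit deformation $g_\eps$ of the Gromoll--Meyer metric has positive sectional curvature for small $\eps>0$. We give a short proof for the same metrics. The planes on which positivity is decided have a simple normal form, in which the leading term of the curvature is a sum of three squares. As a by-product, the minimum sectional curvature lies between $\eps^3/3$ and $3\eps^3/5$.
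\end{abstract}

\section{Introduction}

The Gromoll--Meyer exotic $7$-sphere $\Sigma$ is the quotient of $\Sp(2)$ by the free action $u\star\gamma=\diag(u,u)\,\gamma\,\diag(u,1)^{-1}$ of $\Sp(1)$. Give $\mathfrak{sp}(2)$ the bi-invariant inner product $\ip xy=-\frac12\operatorname{Re}\tr(xy)$. In the coordinates
\[
(r;u_0,u_1,u_2)=\begin{pmatrix}u_0+u_1&r+u_2\\-r+u_2&u_0-u_1\end{pmatrix},
\qquad r\in\R,\quad u_0,u_1,u_2\in\im\HH,
\]
put $S_3(r;u_0,u_1,u_2)=(3r;u_1,u_0-u_2,-u_1)$. For small $\eps$, the inner product $\ip{(I+\eps S_3)^{-1}\,\cdot\,}{\cdot\,}$ defines a right-invariant metric on $\Sp(2)$. Since $S_3$ commutes with conjugation by $\diag(u,u)$, this metric descends to a metric $g_\eps$ on $\Sigma$.

\begin{theorem}[Ouyang \cite{Ou}]\label{main}
There is $\eps_0>0$ such that $g_\eps$ has positive sectional curvature for every $0<\eps\le\eps_0$.
\end{theorem}

\paragraph{Previous results.}
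Gromoll and Meyer \cite{GM} showed that $g_0$ has nonnegative curvature. Wilhelm \cite{Wi} and Eschenburg--Kerin \cite{EK} found metrics on $\Sigma$ that are positively curved on an open dense set, and Petersen--Wilhelm \cite{PW} proposed a positively curved one. Theorem~\ref{main} appeared in September 2026. Independently, Guo, Fang and Lu \cite{GFL} obtained positive curvature on $\Sigma$ from two successive position-dependent perturbations, with final sign checks in exact rational arithmetic. He, Liu and Yau \cite{HLY} then treated all homotopy $7$-spheres by a gluing construction. These two papers concern other metrics. To our knowledge, the only earlier proof of Theorem~\ref{main} is Ouyang's.

\paragraph{What is new.}
The metric is Ouyang's, and so is the reduction of the theorem to the positivity of a cubic coefficient $\delta$ on certain \emph{critical} planes. That reduction rests on an expansion of Huizenga and Tapp \cite{HT}. We reprove both in condensed form in Section~\ref{s:red}.

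The difficult part of \cite{Ou} is the inequality $\delta>0$, proved in Sections 7--8 there. It uses a case analysis over spectral types in $\mathfrak{sp}(2)$, a second case analysis over ranks, an auxiliary Hermitian $3\times3$ matrix, and Pl\"ucker and cofactor identities. We replace these steps by three observations.
\begin{enumerate}
\item After a rotation of $\HH^2$ through $45^\circ$, the deformation involves only the first row of a matrix. The single cross-product identity \eqref{key} then does the main work of the spectral case analysis.
\item Every critical plane has the normal form \eqref{nf}, obtained by diagonalizing a real symmetric $2\times2$ matrix.
\item In this form, four of the five brackets that enter $\delta$ are multiples of just two matrices, and $\delta$ is the sum of squares \eqref{sos}.
\end{enumerate}
We use no result of \cite{Ou}. The outside facts we need are the curvature formulas of O'Neill and P\"uttmann, stated below, and the conjugacy of maximal tori.

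The proof of Theorem~\ref{main} ends in Section~\ref{s:pos}. Section~\ref{s:sharp} is a supplement. It determines the critical planes exactly, improves Ouyang's bound $\delta\ge(\sqrt5-1)/4$ to $\delta>1/3$, and proves the following.

\begin{theorem}\label{sharp}
For all sufficiently small $\eps>0$, we have $\frac13\eps^3<\min\sec(g_\eps)<\frac35\eps^3$.
\end{theorem}

\section{A change of basis}

We identify $\im\HH$ with $\R^3$, so that $vv'=-v\cdot v'+v\times v'$. From now on we write elements of $\mathfrak{sp}(2)$ as
\[
(a,b,c)=\begin{pmatrix}a&b\\-\bar b&c\end{pmatrix},
\qquad b=r+v,\quad r\in\R,\quad a,v,c\in\im\HH .
\]
Conjugation by $R=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ takes $(r;u_0,u_1,u_2)$ to $(u_0-u_2,\ r+u_1,\ u_0+u_2)$. It therefore turns $S_3$ into
\[
S(a,\,r+v,\,c)=(2v,\ 3r+a,\ 0).
\]
Since $R$ is real, $\gamma\mapsto R\gamma$ commutes with the action $\star$. So, up to an isometry of $\Sigma$, the metric $g_\eps$ is induced by the right-invariant metric
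\[
\tilde g(X\gamma,Y\gamma)=\ip{\Phi X}Y,\qquad \Phi=(I+\eps S)^{-1}.
\]
For $x=(a,b,c)$ and $y=(a',b',c')$, with $b=r+v$ and $b'=r'+v'$, we have
\begin{gather}
\ip xy=\tfrac12a\cdot a'+rr'+v\cdot v'+\tfrac12c\cdot c',
\qquad
s(x,y):=\ip{Sx}y=3rr'+a\cdot v'+v\cdot a',\label{forms}\\
[x,y]=\bigl(2(a\times a'+v\times v'+rv'-r'v),\ \ ab'+bc'-a'b-b'c,\ \ 2(c\times c'+v\times v'-rv'+r'v)\bigr).\label{br}
\end{gather}
If $r=r'=0$, the middle entry of \eqref{br} equals
\begin{equation}\label{mid}
(a'-c')\cdot v-(a-c)\cdot v'\ +\ (a+c)\times v'+v\times(a'+c').
\end{equation}

Let $w\in\HH^2$ be the first column of $\gamma\in\Sp(2)$. The action field of $\xi\in\im\HH$ is $K_\xi=(\xi I-w\xi w^*)\gamma$, and $\ip z{\xi I-w\xi w^*}=\frac12\,\xi\cdot(\tr z-w^*zw)$. Hence $(z+\eps Sz)\gamma$ is $\tilde g$-horizontal if and only if
\begin{equation}\label{H}
\tr z=w^*zw.\tag{H}
\end{equation}
This condition does not involve $\eps$. Every tangent plane of $\Sigma$ thus has a horizontal lift spanned by $X\gamma$ and $Y\gamma$, where
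\[
X=x+\eps Sx,\qquad Y=y+\eps Sy,
\]
and $x,y$ are orthonormal solutions of \eqref{H}. The Gram determinant of $X\gamma,Y\gamma$ is $1+O(\eps)$. All $O$-terms in this paper are uniform in $(\gamma,x,y)$, which ranges over a compact set.

\section{Reduction to critical planes}\label{s:red}

Put $L=[Sx,y]$, $M=[x,Sy]$ and
\begin{gather*}
C_0=[x,y],\qquad C_1=L+M,\qquad C_2=[Sx,Sy],\\
\delta(x,y)=s(L,L)+s(L,M)+s(M,M)-s\bigl([Sx,x],[Sy,y]\bigr)-\ip{C_1}{C_2}.
\end{gather*}
Let $\tilde N$ be the unnormalized sectional curvature of the pair $X\gamma,Y\gamma$, and let $N$ be that of its image in $\Sigma$. O'Neill's formula \cite{ON} states that
\[
N=\tilde N+\tfrac34|V|_{\tilde g}^2,
\]
where $V$ is the vertical part of the bracket of horizontal extensions of $X\gamma,Y\gamma$. P\"uttmann's formula \cite{Pu} (see also \cite{HT}) states that
\[
\tilde N=\tfrac12\ip{Z'}Z-\tfrac34\ip{\Phi Z}Z
+\ip{\Gamma(X,Y)}{\Phi^{-1}\Gamma(X,Y)}-\ip{\Gamma(X,X)}{\Phi^{-1}\Gamma(Y,Y)},
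\]
where $Z=[X,Y]$, $Z'=[\Phi X,Y]+[X,\Phi Y]$ and $\Gamma(X,Y)=\frac12([X,\Phi Y]+[Y,\Phi X])$. It is usually stated for left-invariant metrics, and group inversion transfers it unchanged to right-invariant ones.

\begin{lemma}\label{exp}
For unit $\xi\in\im\HH$,
\begin{align}
\tilde N&=\tfrac14|C_0|^2+\eps^3\delta(x,y)+O\bigl(\eps|C_0|^2+\eps^2|C_0|+\eps^4\bigr),\label{amb}\\
\tilde g(V,K_\xi)&=-\tfrac12\eps\,\xi\cdot\tr C_1+O\bigl(|C_0|+\eps^2\bigr).\label{vert}
\end{align}
\end{lemma}

\begin{proof}
We have $Z=C_0+\eps C_1+\eps^2C_2$, $Z'=2C_0+\eps C_1$ and $\Phi=I-\eps S+O(\eps^2)$. So, modulo the error term in \eqref{amb},
\begin{align*}
\ip{Z'}Z&\equiv2|C_0|^2+3\eps\ip{C_0}{C_1}+\eps^2|C_1|^2+\eps^3\ip{C_1}{C_2},\\
\ip{\Phi Z}Z&\equiv|C_0|^2+2\eps\ip{C_0}{C_1}+\eps^2|C_1|^2+\eps^3\bigl(2\ip{C_1}{C_2}-s(C_1,C_1)\bigr).
\end{align*}
Also $\Gamma(X,Y)=\frac\eps2(L-M)$, $\Gamma(X,X)=\eps[Sx,x]$ and $\Gamma(Y,Y)=\eps[Sy,y]$. Substitute into P\"uttmann's formula. The constant term is $\frac14|C_0|^2$ and the linear terms cancel. The coefficient of $\eps^2$ is
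\[
-\ip LM-\ip{[Sx,x]}{[Sy,y]}=-\ip{C_0}{C_2}=O(|C_0|),
\]
where the first equality is the Jacobi identity for $x,y,Sx$, paired with $Sy$. The coefficient of $\eps^3$ is
\[
\tfrac34s(L+M,L+M)+\tfrac14s(L-M,L-M)-s\bigl([Sx,x],[Sy,y]\bigr)-\ip{C_1}{C_2}=\delta(x,y).
\]
This proves \eqref{amb}.

Let $\theta=\tilde g(\,\cdot\,,K_\xi)$ and $\eta=w\xi w^*$, so that $\theta(W\gamma)=\ip{\Phi W}{\xi I-\eta}$. We compute $d\theta(X\gamma,Y\gamma)$ in two ways. Horizontal extensions give $-\theta(V)$. Right-invariant extensions have bracket $-Z\gamma$, and the derivative of $\eta$ along $W\gamma$ is $[W,\eta]$. Hence
\[
-\theta(V)=-\ip y{[X,\eta]}+\ip x{[Y,\eta]}+\ip{\Phi Z}{\xi I-\eta}
=\ip{Z'-\Phi Z}\eta+\ip{\Phi Z}{\xi I}.
\]
Both $Z'$ and $\Phi Z$ equal $\eps C_1+O(|C_0|+\eps^2)$, which gives \eqref{vert}.
\end{proof}

Call a $2$-plane $\sigma=\operatorname{span}(x,y)\subset\mathfrak{sp}(2)$ \emph{critical} if
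\[
C_0=0,\qquad \tr C_1=0,\qquad\text{and \eqref{H} holds on $\sigma$ for some unit vector $w$.}
\]
These conditions do not depend on the basis $x,y$. The computation of \eqref{amb} applies to any fixed basis of a critical plane, and shows that $\delta(x,y)=\lim_{\eps\to0}\eps^{-3}\tilde N$. Therefore $\delta(\sigma):=\delta(x,y)/|x\wedge y|^2$ is also independent of the basis.

\begin{proposition}\label{red}
Let $\kappa\ge0$. If $\delta(\sigma)>\kappa$ for every critical plane $\sigma$, then $\sec(g_\eps)>\kappa\eps^3$ for all sufficiently small $\eps>0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $\eps\to0^+$, with triples $(\gamma,x,y)$ depending on $\eps$, along which $N\le\kappa\eps^3+O(\eps^4)$. For small $\eps$, the AM--GM inequality bounds the error in \eqref{amb} by $\frac18|C_0|^2+O(\eps^4)$. So
\[
\tfrac18|C_0|^2+\tfrac34|V|_{\tilde g}^2+\eps^3\bigl(\delta(x,y)-\kappa\bigr)\le O(\eps^4).
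\]
In particular $\delta(x,y)\le\kappa+O(\eps)$. Since $\delta$ is bounded, $C_0$ and $V$ are $O(\eps^{3/2})$, and then \eqref{vert} gives $\tr C_1=O(\eps^{1/2})$. A subsequential limit of $(\gamma,x,y)$ therefore yields a critical plane with $\delta(\sigma)\le\kappa$, a contradiction.
\end{proof}

\section{The normal form}

Let $\sigma\subset\mathfrak{sp}(2)$ be a plane of commuting matrices. By the conjugacy of maximal tori, $\sigma$ is spanned by $z_1=e_1ie_1^*$ and $z_2=e_2ie_2^*$ for some orthonormal basis $e_1,e_2$ of $\HH^2$. Following \cite[Section 7]{Ou}, we test \eqref{H} on this basis. If \eqref{H} holds on $\sigma$, then
\begin{equation}\label{one}
|\tr z_1|+|\tr z_2|=|e_1^*w|^2+|e_2^*w|^2=1.
\end{equation}
A critical plane $\sigma$ therefore has the following properties.
\begin{itemize}
\item[(A)] \emph{The trace does not vanish identically on $\sigma$.} This is immediate from \eqref{one}.
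\item[(B)] \emph{Not all elements of $\sigma$ are diagonal.} If $z_n$ is diagonal, it has a single nonzero entry, of norm $1$. If both were diagonal, the sum in \eqref{one} would be $2$.
\item[(C)] \emph{$\sigma$ contains no nonzero matrix $\xi I$.} Indeed, $|\tr(\xi I)|=2|\xi|$, whereas $|w^*\xi w|\le|\xi|$.
\end{itemize}

Any orthonormal pair in $\im\HH$, together with its product, satisfies the quaternion relations. We may therefore name such a pair $i,j$ and put $k=ij$.

\begin{lemma}\label{normal}
For a suitable choice of $i,j$, each critical plane has a basis
\begin{equation}\label{nf}
x=(pj+ti,\ i,\ pj-ti),\qquad y=(qi-tj,\ j,\ qi+tj),\qquad t^2+pq=1,
\end{equation}
with $p,q,t\in\R$.
\end{lemma}

\begin{proof}
Let $x=(a,b,c)$, $y=(a',b',c')$ be any basis of the critical plane $\sigma$. By \eqref{br}, the trace of the bracket of two such matrices is $2a\times a'+4v\times v'+2c\times c'$. Applying this to the pairs $Sx,y$ and $x,Sy$ gives
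\begin{equation}\label{crit}
\tfrac18\tr C_1=a\times v'+v\times a'=0.
\end{equation}

\emph{Step 1: every nonzero element of $\sigma$ has nonzero middle entry.}
Take the element to be $y$, and suppose $b'=0$. Then $b\ne0$ by (B). By \eqref{crit}, $a'$ commutes with $b$, so the middle entry of $[x,y]=0$ reads $b(c'-a')=0$. Thus $y=a'I$, contradicting (C).

\emph{Step 2: all middle entries are imaginary.}
Choose the basis so that $r'=0$. Then $v'\neq0$ by Step~1. The first entry of $[x,y]=0$, combined with \eqref{crit}, gives
\begin{equation}\label{key}
(a+v)\times(a'+v')=(a-v)\times(a'-v')=-rv'.
\end{equation}
So $rv'$ is orthogonal to $a'+v'$ and to $a'-v'$, and hence to $v'$. Therefore $r=0$.

\emph{Step 3: diagonalization.}
By Steps 1 and 2, there are a plane $\Pi\subset\im\HH$ and linear maps $U,T\colon\Pi\to\im\HH$ such that
\[
\sigma=\{(Uv+Tv,\ v,\ Uv-Tv):v\in\Pi\}.
\]
Let $i,j$ be an orthonormal basis of $\Pi$, and let $x,y\in\sigma$ have middle entries $i,j$. The outer entries of $[x,y]=0$ say that $(U\pm T)i\times(U\pm T)j=-k$. So $U$ and $T$ take values in $k^\perp=\Pi$, and $\det(U\pm T)=-1$. By \eqref{mid}, the middle entry says that
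\[
(Tj\cdot i-Ti\cdot j)+(\tr U)\,k=0,
\]
and \eqref{crit} says that $\tr(U+T)=0$. Thus $T$ is symmetric, and $T$ and $U$ are traceless. Choosing $i,j$ to be eigenvectors of $T$, we get
\[
T=\begin{pmatrix}t&0\\0&-t\end{pmatrix},\qquad
U=\begin{pmatrix}d&q\\p&-d\end{pmatrix},\qquad (d\pm t)^2+pq=1.
\]
If $t\ne0$, this forces $d=0$. If $t=0$, every orthonormal basis diagonalizes $T$. A quarter turn of the basis changes $d$ to $-d$, so some intermediate basis has $d=0$. In both cases we obtain \eqref{nf}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:pos}

By Proposition~\ref{red} with $\kappa=0$, it suffices to show that $\delta(x,y)>0$ for the basis \eqref{nf} of a critical plane. Here $Sx=(2i,\ pj+ti,\ 0)$ and $Sy=(2j,\ qi-tj,\ 0)$. Put
\[
E=(k,\ -q+tk,\ -k),\qquad F=(-k,\ -p+tk,\ k).
\]
From \eqref{br}, \eqref{mid} and $t^2+pq=1$ we obtain
\begin{align*}
[Sx,x]&=\bigl(2pk,\ 2t^2-2+2ptk,\ -2pk\bigr)=2pE,\\
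[Sy,y]&=\bigl(-2qk,\ 2t^2-2+2qtk,\ 2qk\bigr)=2qF,\\
L=[Sx,y]&=\bigl(-2tk,\ -2pt+(2-2pq)k,\ 2tk\bigr)=2tF,\\
M=[x,Sy]&=\bigl(2tk,\ -2qt+(2-2pq)k,\ -2tk\bigr)=2tE,\\
C_2=[Sx,Sy]&=\bigl(6k,\ 2p-2q,\ -2k\bigr).
\end{align*}
By \eqref{forms},
\[
s(E,E)=3q^2+2t,\quad s(F,F)=3p^2-2t,\quad s(E,F)=3pq,\quad \ip{C_1}{C_2}=-4t(p^2-q^2).
\]
Put $\alpha=p-q$ and $\beta=p+q$. Using $t^2+pq=1$ and then $4pq=\beta^2-\alpha^2$, we find
\begin{align}
\delta(x,y)&=12t^2(p^2+pq+q^2)-12p^2q^2+4t(p^2-q^2)\notag\\
&=12t^2\beta^2-12pq+4t\alpha\beta\notag\\
&=(\alpha+2t\beta)^2+2\alpha^2+(8t^2-3)\beta^2.\label{sos}
\end{align}

Since $\tr x=2pj$ and $\tr y=2qi$, property (A) gives $(\alpha,\beta)\ne(0,0)$. It remains to check that $8t^2>3$. The two summands of $x=pjI+i\left(\begin{smallmatrix}t&1\\1&-t\end{smallmatrix}\right)$ anticommute, and similarly for $y$. Hence
\begin{equation}\label{sq}
x^2=-(1+t^2+p^2)I,\qquad y^2=-(1+t^2+q^2)I.
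\end{equation}
Now \eqref{H} gives $4p^2=|w^*xw|^2\le|xw|^2=1+t^2+p^2$. So $3p^2\le1+t^2$, and likewise $3q^2\le1+t^2$. It follows that
\[
3(1-t^2)=3pq\le1+t^2,
\]
that is, $t^2\ge\frac12$. Thus \eqref{sos} is positive, and Theorem~\ref{main} is proved.\qed

\section{Supplement: proof of Theorem \ref{sharp}}\label{s:sharp}

Every pair \eqref{nf} satisfies $C_0=0$, $\tr C_1=0$ and $\ip xy=0$, with $|x|^2=1+t^2+p^2$ and $|y|^2=1+t^2+q^2$. We first determine which of these pairs span critical planes.

Condition \eqref{one} is necessary. It is also sufficient: choose quaternions $w_n$ with $\bar w_niw_n=\tr z_n$. Then $w=e_1w_1+e_2w_2$ is a unit vector, and \eqref{H} holds for $z_1$ and $z_2$.

By \eqref{sq}, both $x/|x|$ and $y/|y|$ have square $-I$, so each is of the form $\pm z_1\pm z_2$. Hence, up to signs and order, $z_1$ and $z_2$ are $\frac12(x/|x|\pm y/|y|)$. Condition \eqref{one} therefore reads
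\[
\frac{p^2}{|x|^2}+\frac{q^2}{|y|^2}=\frac14 .
\]
The relation $t^2+pq=1$ gives
\[
p^2|y|^2+q^2|x|^2=t^2\alpha^2+\beta^2,\qquad |x|^2|y|^2=t^2\alpha^2+\beta^2+4t^2 .
\]
So \emph{the critical planes are exactly those spanned by pairs \eqref{nf} with}
\begin{equation}\label{curve}
t^2\alpha^2+\beta^2=\tfrac43t^2,
\end{equation}
and for these pairs $|x|^2|y|^2=4(t^2\alpha^2+\beta^2)$.

We know that $t\ne0$ on a critical plane. So \eqref{curve} gives $\alpha^2\le\frac43$ and $\beta^2\le\frac43t^2$. Since $4t^2=4+\alpha^2-\beta^2$, we get $\frac34\le t^2\le\frac43$. By \eqref{sos},
\[
\delta(x,y)-\tfrac13|x|^2|y|^2=(\alpha+2t\beta)^2+\bigl(2-\tfrac43t^2\bigr)\alpha^2+\bigl(8t^2-\tfrac{13}3\bigr)\beta^2>0.
\]
Proposition~\ref{red} with $\kappa=\frac13$ now gives the lower bound.

For the upper bound, take $p=-q=1/\sqrt3$ and $t=2/\sqrt3$. These values satisfy $t^2+pq=1$ and \eqref{curve}. They give $\delta(x,y)=4$ and $|x|^2=|y|^2=\frac83$, so $\delta(\sigma)=\frac9{16}$. Take $\gamma$ with first column $w$ as above, and an orthonormal basis of $\sigma$. The $K_\xi$ span the vertical space, so \eqref{vert} gives $V=O(\eps^2)$. By \eqref{amb} and O'Neill's formula, the corresponding tangent plane of $\Sigma$ has sectional curvature $\frac9{16}\eps^3+O(\eps^4)$. This is less than $\frac35\eps^3$ for small $\eps$.\qed

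\begin{thebibliography}{99}

\bibitem{EK} J.-H. Eschenburg and M. Kerin, \emph{Almost positive curvature on the Gromoll--Meyer sphere}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3263--3270.

\bibitem{GM} D. Gromoll and W. Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. (2) \textbf{100} (1974), 401--406.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A two-stage construction of positive curvature on the Gromoll--Meyer sphere}, arXiv:2609.12882 (2026).

\bibitem{HLY} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426 (2026).

\bibitem{HT} J. Huizenga and K. Tapp, \emph{Invariant metrics with nonnegative curvature on $SO(4)$ and other Lie groups}, Michigan Math. J. \textbf{55} (2007), 609--630; arXiv:math/0702241.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

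\bibitem{Ou} Z. Ouyang, \emph{A positively curved metric on the Gromoll--Meyer sphere}, arXiv:2609.11484 (2026).

\bibitem{PW} P. Petersen and F. Wilhelm, \emph{An exotic sphere with positive sectional curvature}, arXiv:0805.0812 (2008).

\bibitem{Pu} T. P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

\bibitem{Wi} F. Wilhelm, \emph{An exotic sphere with positive curvature almost everywhere}, J. Geom. Anal. \textbf{11} (2001), 519--560.

\end{thebibliography}

\end{document}
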